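# Purely damped quasinormal spectrum of the scale dependent solution of (1+2)-dimensional Einstein-power-Maxwell theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the quasinormal spectrum of a massless scalar field on the three-dimensional Einstein-power-Maxwell solution with running couplings. For every mass, charge, angular momentum and running parameter $\epsilon\ge0$, we prove that all frequencies of the static region are purely imaginary, simple and damped. The damping rate is at least $\nu_*$ times the surface gravity, where $\nu_*\in(0.75,0.76)$ is an optimal constant. We also obtain the asymptotics at high overtones and at large angular momentum. The oscillating instabilities and the critical charge previously reported from the WKB approximation do not occur.

## 1. Introduction

In effective descriptions of quantum gravity the couplings of the action depend on a scale [1]. One would like to know whether this dependence can destabilize a classical solution. The usual test is the spectrum of quasinormal modes (QNM) [2]. Outside a few solvable models it is computed numerically, for finitely many modes and parameter values.

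A convenient example is three-dimensional Einstein-power-Maxwell (EpM) theory with the power $3/4$. Its Coulomb-like solution is due to Cataldo, Cruz, del Campo and García [3], who noted that the horizon is cosmological when the cosmological constant vanishes. The scale dependent version was constructed in [4]. Rincón and Panotopoulos [5] studied its scalar modes with the sixth order WKB formula. They reported growing, oscillating modes for angular momentum $m\ne0$, and also for $m=0$ above a critical charge when the couplings run.

Later work treated greybody factors of the classical solution [6]. For its anti-de Sitter counterpart, Aragón, González, Saavedra and Vásquez [7] established mode stability by the argument of Horowitz and Hubeny [8], and found both imaginary and complex frequencies numerically. Fontana [9] extended the numerical study to other powers. We know of no earlier result that locates the whole spectrum of the background of [5], even without running.

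Our aim is to provide one. Excluding growing modes is elementary, and the main task is to show that no overtone oscillates at any $m$. We continue the radial equation around the horizon, as in the monodromy method [10], but at finite frequency. We then use a modulus inequality modelled on the reality proofs of Dorey, Dunning and Tateo [11] and Shin [12] for PT-symmetric oscillators.

Section 2 describes the background and Section 3 the perturbation problem. Section 4 states and proves the result and compares it with [5]. Section 5 concludes. We set $c=\hbar=1$ and use the signature $(-,+,+)$.

## 2. The background in EpM theory

### 2.1 Classical solution

The line element is
$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\phi^2 .$$
For $G,M>0$ and $Q\neq0$, the classical lapse function is [3]
$$f=GM\Big(\frac{r_0}{r}-1\Big),\qquad r_0=\frac{4Q^2}{3M}.$$
Its surface gravity is $\kappa_0=GM/(2r_0)$.

### 2.2 Scale dependent solution

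For $\epsilon>0$, the lapse function of [4,5] can be written as
$$f=\frac{GM}{3\epsilon r}\left[\frac{(1+\epsilon r_H)^3}{(1+\epsilon r)^3}-1\right],\qquad (1+\epsilon r_H)^3=1+3\epsilon r_0 .$$
Since $r_H(1+\epsilon r_H)=r_0-\epsilon^2r_H^3/3$, the surface gravity satisfies
$$\kappa=\frac{GM}{2r_H(1+\epsilon r_H)}\ge\kappa_0. \tag{1}$$

For all $\epsilon\ge0$, $f$ is positive for $r<r_H$ and negative for $r>r_H$. Thus $t$ is a time coordinate only in the static region $0<r<r_H$, which lies between a timelike singularity and a cosmological horizon.

Define
$$z=\frac r{r_H},\qquad a=\frac{\epsilon r_H}{1+\epsilon r_H}\in[0,1),\qquad Y=1-a+az,$$
$$p(z)=\frac{rf}{\kappa r_H^2}=\frac{2}{3a}\,(Y^{-3}-1),\qquad p'(z)=-2Y^{-4}.$$
At $a=0$ this means $p=2(1-z)$. We write $p_0=p(0)=GMr_0/(\kappa r_H^2)$.

We shall use the complex sector $\Sigma=\{0<\arg z\le\pi/3\}$. For $a>0$ we have $0<\arg Y<\pi/3$ there. Hence, for every $a\in[0,1)$,
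$$\operatorname{Im}p<0\quad\text{in }\Sigma. \tag{2}$$

## 3. Scalar perturbations

Insert $\Phi=e^{-i\omega t+im\phi}R$ into $\Box\Phi=0$, and put
$$\omega=-i\kappa\nu,\qquad L=\frac{m^2}{\kappa r_H}.$$
The radial equation is
$$(pR')'=\Big(\frac{\nu^2z^2}{p}+\frac Lz\Big)R. \tag{3}$$
We allow any real $L\ge0$. The Wronskian $[R_1,R_2]=p(R_1R_2'-R_1'R_2)$ of two solutions is constant.

In terms of the tortoise coordinate $x=\int_0^z s\,ds/p(s)$ and $\psi=\sqrt z\,R$, Eq. (3) reads
$$\psi_{xx}=(\nu^2+V)\psi,\qquad V=\frac{Lp}{z^3}+\frac{pp'}{2z^3}-\frac{3p^2}{4z^4}.$$
The bracket $[R_1,R_2]$ equals the ordinary Wronskian of $\psi_1,\psi_2$ with respect to $x$.

If $p=p_0(1+p_1z+\dots)$, then $x=\frac{z^2}{2p_0}(1-\frac23p_1z+\dots)$. The terms of order $p_1z^{-3}$ cancel in $V+3/(16x^2)$, leaving
$$V=-\frac{3}{16x^2}+\frac{C}{x^{3/2}}+O(x^{-1}),\qquad C=\frac{L}{\sqrt{8p_0}}. \tag{4}$$

**Boundary conditions.** The exponents of (3) at $z=0$ are $0$ and $1$. We impose $R(0)=0$. For $m\ne0$ this is forced by finiteness of the energy, which contains $m^2\int|R|^2dr/r$. For $m=0$ it is the Friedrichs prescription [13]. We denote the corresponding solution by $D=z+O(z^2)$. It is entire in $\nu^2$ and $L$.

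At the horizon the wave must be outgoing, that is, $R=e^{\nu x}u$ with $u$ analytic at $z=1$. The equation for $u$ is
$$\mathcal L_\nu u:=(pu')'+\nu(2zu'+u)-\frac Lz u=0. \tag{5}$$
A QNM is a value of $\nu$ for which $D$ is outgoing.

The exponents of (5) at $z=1$ are $0$ and $\nu$. Let $u_\nu$ be the Frobenius solution normalized by $u_\nu(1)=1/\Gamma(1-\nu)$, which is entire in $(\nu,L)$. Define the entire function
$$F(\nu)=[R_\nu,D],\qquad R_\nu=e^{\nu x}u_\nu .$$
It satisfies $F(\bar\nu)=\overline{F(\nu)}$. For $\operatorname{Re}\nu\le0$ every outgoing solution is a multiple of $R_\nu$, so the QNM there are the zeros of $F$. Section 4.1 shows the same for $\operatorname{Re}\nu>0$. A mode is *simple* if it is a simple zero.

**Lemma 1.** $F(\nu)\ne0$ for $\operatorname{Re}\nu\le0$.

*Proof.* We follow [8]. At such a zero, $u=u_\nu$ has $u(0)=0$ and $u(1)\ne0$. Multiplying (5) by $\bar u$ and integrating gives
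$$\nu\int_0^1(2zu'+u)\bar u\,dz=\int_0^1\Big(p|u'|^2+\frac Lz|u|^2\Big)dz>0 .$$
The integral on the left has real part $|u(1)|^2>0$. Hence $\operatorname{Re}\nu>0$, a contradiction. ∎

## 4. Quasinormal spectrum of the scale dependent solution

Let $\nu_*$ be the root in $(0,1)$ of
$${}_1F_1\big(\tfrac12;1-\nu;-\nu\big)=0 .$$
Section 4.5 shows that it is unique and lies in $(0.75,0.76)$.

**Theorem.** Let $G,M>0$, $Q\ne0$, $\epsilon\ge0$ and $m\in\mathbb Z$. All quasinormal frequencies are purely imaginary and simple. They form an infinite sequence
$$\omega_n=-i\kappa\nu_n,\qquad 0<\nu_0<\nu_1<\cdots,$$
with the following properties.

**(i)** $\nu_0\ge\nu_*$, with equality if and only if $\epsilon=0$ and $m=0$.

**(ii)** As $n\to\infty$ with the other parameters fixed,
$$\nu_n=n+\frac34+\frac{\Gamma(1/4)^2}{8\pi}\,\frac{m^2}{\sqrt{2GM\kappa r_0\,n}}+O\Big(\frac{\ln n}{n}\Big).$$

**(iii)** $\nu_{n+1}-\nu_n\le2$ for all $n$. As $|m|\to\infty$ with $n$ and the background fixed,
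$$\omega_n=-i\Omega|m|+O(1),\qquad \Omega^2=\max_{r>r_H}\frac{|f|}{r^2}.$$

In the classical case $\Omega^2=4GM/(27r_0^2)$.

### 4.1 Continuation around the horizon

Let $D_+$ and $D_-$ be the continuations of $D$ to $z>1$ that pass above and below $z=1$. Near that point $x=-\frac12\ln(1-z)$ plus an analytic function. So $x$ continues to $\xi\pm i\pi/2$, where the real coordinate $\xi$ decreases from $+\infty$ to $-\infty$ on $1<z<\infty$. Put $S_\nu=e^{\nu\xi}u_\nu$ on this interval.

Evaluation at $z=1$ gives
$$[R_\nu,R_{-\nu}]=[S_\nu,S_{-\nu}]=-\frac2\pi\sin\pi\nu .$$
Expanding $D$ in $R_{\pm\nu}$ and continuing, we find for noninteger $\nu$
$$D_\pm=\frac{\pi}{2\sin\pi\nu}\Big(F(-\nu)e^{\pm i\pi\nu/2}S_\nu-F(\nu)e^{\mp i\pi\nu/2}S_{-\nu}\Big).$$
Two identities follow, and they hold for all $\nu$ by continuity:
$$e^{-i\pi\nu/2}D_+-e^{i\pi\nu/2}D_-=i\pi F(\nu)S_{-\nu}, \tag{6}$$
$$[D_+,D_-]=i\pi F(\nu)F(-\nu). \tag{7}$$

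For $\operatorname{Re}\nu>0$, Eq. (6) shows that $F(\nu)=0$ exactly when $e^{-\nu x}D$ is single valued around $z=1$. Since the exponents are $0$ and $\nu$, this is equivalent to analyticity. The QNM are therefore precisely the zeros of $F$, including any at integer $\nu$.

As $z\to\infty$ we have
$$
\begin{aligned}
a=0:&\quad x=-\tfrac12\big(z+\ln(1-z)\big),& V&\sim-\frac{1+2L}{4\xi^2},\\
a>0:&\quad x=-\tfrac{3a}4z^2+O(1),& V&=-\frac{2L}{3az^3}+O(z^{-4}).
\end{aligned}\tag{8}
$$
Thus $V$ is bounded and integrable on the $\xi$-line. For $\operatorname{Re}\nu>0$ there is a Jost solution $\chi$ with $\sqrt z\,\chi\sim e^{\nu\xi}$ as $\xi\to-\infty$. It is analytic in $\nu$ and real for real $\nu$. Its Volterra equation gives, at $\xi=0$ and uniformly as $|\nu|\to\infty$,
$$\sqrt z\,\chi=1+O(|\nu|^{-1}),\qquad \partial_\xi(\sqrt z\,\chi)=\nu+O(1). \tag{9}$$
Infinity is an irregular singular point of (3). The asymptotic forms of the recessive solution $\chi$ and of its derivative persist throughout the open sector around the positive axis in which $e^{\nu x}$ decays exponentially [14].

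Define
$$A_\pm=[\chi,D_\pm],\qquad Z=[\chi,S_{-\nu}],\qquad B=A_-/A_+ .$$
Taking the Wronskian of (6) with $\chi$ gives
$$1-e^{i\pi\nu}B(\nu)=\frac{i\pi e^{i\pi\nu/2}}{A_+(\nu)}\,F(\nu)Z(\nu). \tag{10}$$
We shall prove that $|B|\le1$ in the first quadrant, so that $F$ cannot vanish there.

### 4.2 Large frequencies

**Lemma 2.** The curve $x=i\tau$, $0<\tau<\pi/2$, leaving the origin at angle $\pi/4$, lies in $\Sigma$. It ends at the point $z_*>1$ where $\xi=0$.

*Proof.* Along the curve $d(z^2)/d\tau=2ip$. By (2), $\operatorname{Re}z^2$ increases from zero as long as $\operatorname{Im}z>0$. So $\arg z<\pi/4$, and the curve does not return to the origin. It cannot approach $z=1$, where $\operatorname{Re}x\to\infty$. It cannot reach infinity at finite $\tau$, since $dz/d\tau=ip/z$ is bounded there.

By (8), $\operatorname{Im}x$ is bounded above on $\Sigma$, so the curve must meet the positive axis. On that axis $\operatorname{Im}x=0$ for $z<1$ and $\operatorname{Im}x=\pi/2$ for $z>1$. This proves the claim. ∎

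On this curve and its mirror image $x=-i\tau$, Eq. (4) gives
$$-\psi_{\tau\tau}+\Big(-\frac3{16\tau^2}+w_\pm\Big)\psi=\nu^2\psi,\qquad w_\pm=Ce^{\pm i\pi/4}\tau^{-3/2}+O(\tau^{-1}).$$
Using the Bessel and Neumann functions, set
$$j(s)=\sqrt{\pi s/2}\,J_{1/4}(s),\qquad \hat\jmath(s)=-\sqrt{\pi s/2}\,N_{1/4}(s).$$
For large $s$ these behave as $\sin(s+\pi/8)$ and $\cos(s+\pi/8)$. Matching at the origin gives
$$\sqrt z\,D_\pm=c_0\,e^{\pm3\pi i/8}\nu^{-3/4}y_\pm,$$
where $c_0>0$ is independent of $\nu$ and
$$y_\pm(\tau)=j(\nu\tau)+\int_0^\tau K(\tau,\sigma)w_\pm(\sigma)y_\pm(\sigma)\,d\sigma, \tag{11}$$
$$K(\tau,\sigma)=\nu^{-1}\big(j(\nu\tau)\hat\jmath(\nu\sigma)-\hat\jmath(\nu\tau)j(\nu\sigma)\big).$$

Put $g(\tau)=\tau/(1+|\nu|\tau)$. The standard Bessel estimates [15, Appendix A, with $l=-1/4$] are
$$|j(\nu\tau)|\le c\,(|\nu|g(\tau))^{3/4}e^{|\operatorname{Im}\nu|\tau},$$
$$|K|+g(\tau)|\partial_\tau K|\le c\,g(\tau)^{3/4}g(\sigma)^{1/4}e^{|\operatorname{Im}\nu|(\tau-\sigma)}\qquad(\sigma\le\tau).$$
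Each iteration of (11) therefore contributes a factor of order $\int_0^{\pi/2}g|w_\pm|\,d\tau=O(|\nu|^{-1/2})$.

Write $\eta=\pi\nu/2+\pi/8$. At $\tau=\pi/2$, uniformly for large $\nu$ with $\operatorname{Re}\nu\ge0$,
$$(y_\pm,\ \nu^{-1}\partial_\tau y_\pm)=(\sin\eta,\ \cos\eta)+O\big(|\nu|^{-1/2}e^{\pi|\operatorname{Im}\nu|/2}\big).$$
Using $\partial_x=\mp i\partial_\tau$ together with (7) and (9), we obtain
$$\pi F(\nu)F(-\nu)=c_0^2\,\nu^{-1/2}\Big(\sin2\eta+O\big(|\nu|^{-1/2}e^{\pi|\operatorname{Im}\nu|}\big)\Big) \tag{12}$$
and, for $\operatorname{Re}\nu>0$,
$$A_\pm=\mp ic_0\,e^{\pm3\pi i/8}\nu^{1/4}\Big(e^{\mp i\eta}+O\big(|\nu|^{-1/2}e^{\pi|\operatorname{Im}\nu|/2}\big)\Big). \tag{13}$$
In the first quadrant $|e^{-i\eta}|=e^{\pi|\operatorname{Im}\nu|/2}$. Hence $B$ is bounded there for large $|\nu|$.

### 4.3 The denominator does not vanish

For a solution of (3), define the flux $\mathcal J=\operatorname{Im}(\bar R\,pR')$. Along any complex path,
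$$d\mathcal J=-|pR'|^2\operatorname{Im}\frac{dz}p+|R|^2\operatorname{Im}\frac{\nu^2z^2dz}{p}+L|R|^2\,d\arg z. \tag{14}$$
This is a form of Hille's Green transform [16].

**Lemma 3.** $A_+(\nu)\ne0$ for $\nu\neq0$ with $0\le\arg\nu<\pi/2$.

*Proof.* Suppose $A_+=0$. Then $D$ is proportional to $\chi$ in $\Sigma$. We construct a path from $0$ to infinity along which $\chi$ decays and all three terms of (14) are nonpositive, with strict decrease of $\mathcal J$ on an initial segment. This is a contradiction, because the flux of $D$ then vanishes at both ends.

Put
$$\theta=\arg\nu^2\in[0,\pi),\qquad \alpha=\frac{\pi-\theta}{3},\qquad \delta(z)=\arg(-p(z)).$$
By (2), $0<\delta<\pi$ in $\Sigma$, and $\delta\to\pi$ at the origin.

*First segment.* Follow the ray $\arg z=\alpha$ as long as $\delta>\alpha$. On it $d\arg z=0$, and
$$\arg\frac{dz}{p}=\pi+\alpha-\delta\in(0,\pi),\qquad \arg\frac{\nu^2z^2dz}{p}=2\pi-\delta\in(\pi,2\pi).$$
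So $\mathcal J$ strictly decreases.

If $a=0$, then $\delta=\arg(z-1)>\alpha$ on the whole ray. Moreover
$$\arg(-\nu x)\to\frac\theta2+\alpha=\frac\pi3+\frac\theta6<\frac\pi2,$$
so $\chi$ decays. This settles the classical case.

*Second segment.* If $a>0$, then $\delta\to0$ at infinity. Let $z_1$ be the first point of the ray with $\delta=\alpha$. From there follow the flow
$$\frac{dz}{ds}=-p(z),\qquad s\ge0,$$
whose direction is $\delta$.

Let $\beta=\arg Y$. For $0<\beta<\pi/3$, the number $-p$ is a positive multiple of $1-Y^{-3}$, which is a sum of two vectors with arguments $0$ and $\pi-3\beta$. Therefore
$$0<\delta<\pi-3\beta. \tag{15}$$
At $z_1$ we have $\beta<\alpha=\delta$, so (15) gives $\beta<\pi/4$.

Along the flow $\operatorname{Im}Y$ increases, and $d\beta/ds$ has the sign of $\sin(\delta-\beta)$. By (15) this is negative at $\beta=\pi/4$. Thus $0<\beta<\pi/4$ persists, and consequently
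$$\frac{d\delta}{ds}=-\operatorname{Im}p'=2\operatorname{Im}Y^{-4}<0 .$$
The point $z(s)=z_1-\int_0^sp\,ds'$ is then a sum of vectors with arguments in $[\delta(s),\alpha]$. Hence
$$0<\delta\le\arg z\le\alpha .$$
In particular the path stays in $\Sigma$.

We can now check the three terms of (14).

- The first vanishes, because $dz/p=-ds$.
- The second equals $-|R|^2\operatorname{Im}(\nu^2z^2)\,ds\le0$, because $0<\arg(\nu^2z^2)\le\theta+2\alpha<\pi$.
- The third is nonpositive, because $d\arg z/ds$ has the sign of $\sin(\delta-\arg z)$.

Finally, $|p|$ is bounded above and away from zero on the set $\operatorname{Im}Y\ge\operatorname{Im}Y(z_1)$, $\beta\le\pi/4$. So the flow exists for all $s$ and tends to infinity. There $\delta\to0$, hence $\arg z\to0$ and $\arg(-\nu x)\to\theta/2<\pi/2$. Thus $\chi$ decays along the path. ∎

### 4.4 All frequencies are purely imaginary and simple

By Lemma 3, $B$ is analytic in the open first quadrant and across the positive real axis. On that axis $A_-=\overline{A_+}$, so $|B|=1$.

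Now let $\nu$ approach a point $ik$, $k\ge0$, from inside the quadrant. On the real interval $z>1$ we have $p<0$, so by (14) the flux of $\chi$ decreases strictly to zero. It is therefore positive, and $\zeta=(p\chi'/\chi)(z_*)$ has $\operatorname{Im}\zeta>0$. We can write
$$B=\frac{pD_-'-\zeta D_-}{pD_+'-\zeta D_+}\bigg|_{z_*}. \tag{16}$$

At $\nu=ik$ we have $D_-=\overline{D_+}$. By (7) and Lemma 1, the flux of $D_+$ equals $-\frac\pi2|F(ik)|^2<0$. Hence $\rho=(pD_+'/D_+)(z_*)$ has $\operatorname{Im}\rho<0$. At this value of $\nu$, the right side of (16) has modulus
$$\frac{|\bar\rho-\zeta|}{|\rho-\zeta|}\le1$$
for every $\zeta$ in the closed upper half-plane, including $\infty$. That set is compact, and (16) is jointly continuous in $(\nu,\zeta)$ for $\nu$ near $ik$. Therefore $\limsup_{\nu\to ik}|B|\le1$. This includes the corner $\nu=0$.

By (13), $B$ is also bounded near infinity. The maximum principle for bounded analytic functions gives $|B|\le1$ in the quadrant. Thus
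$$|e^{i\pi\nu}B(\nu)|\le e^{-\pi\operatorname{Im}\nu}<1,$$
and (10) shows that $F$ has no zero there. By conjugation symmetry and Lemma 1, **every zero of $F$ is real and positive.**

On the positive axis write $e^{i\pi\nu}B=e^{i\vartheta(\nu)}$. The function $\ln|B|$ vanishes on the axis and is nonpositive above it. The Cauchy–Riemann equations then give
$$\vartheta'(\nu)\ge\pi. \tag{17}$$
By (10), all positive zeros of the product $FZ$ are simple. So the zeros of $F$ are simple, and none of them is a zero of $Z$.

### 4.5 The damping rates

**Proof of (i).** For $a=L=0$, Eq. (5) reduces to Kummer's equation. For $0<\nu<1$, its solution analytic at $z=1$ is
$${}_1F_1\big(\tfrac12;1-\nu;-\nu(1-z)\big)=e^{-\nu(1-z)}\Big(1-\sum_{k\ge1}T_k(1-z)^k\Big), \tag{18}$$
where Kummer's transformation gives
$$T_1=\frac{\nu(\nu-\frac12)}{1-\nu},\qquad \frac{T_{k+1}}{T_k}=\frac{\nu(k+\frac12-\nu)}{(k+1)(k+1-\nu)} .$$

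For $\nu\le\frac12$ all $T_k\le0$. On $(\frac12,1)$ they are positive and increasing in $\nu$. At $\nu=\frac34$ we have $T_1=\frac34$, $T_2=\frac{27}{160}$, and the later ratios are below $\frac14$, so $\sum T_k<\frac{39}{40}$. At $\nu=0.76$ we already have $T_1+T_2>1$. Hence $\sum T_k=1$ has exactly one root $\nu_*$ in $(0,1)$, and $0.75<\nu_*<0.76$.

Let $u_*$ be the function (18) at $\nu_*$. It vanishes at $z=0$, so $\nu_*$ is a QNM for $a=L=0$. Both factors in (18) increase with $z$, so $u_*>0$ and $u_*'>0$ on $(0,1)$.

For general $a$, write $p=2(1-z)h(z)$. The function $h$ is the mean of $Y^{-4}$ over $[z,1]$. So $h\ge1$ and $h'\le0$ on $(0,1)$, strictly if $a>0$. The equation for $u_*$ gives
$$\mathcal L_\nu u_*=(\nu-h\nu_*)(2zu_*'+u_*)+2(1-z)h'u_*'-\frac Lzu_* .$$
For $0<\nu\le\nu_*$ this is strictly negative on $(0,1)$, unless $a=L=0$ and $\nu=\nu_*$.

Suppose such a $\nu$ is a QNM, with real eigenfunction $u$ normalized by $u'(0)=1$. Let $z_2$ be the first zero of $u$ in $(0,1)$, or $z_2=1$ if there is none. Green's identity gives
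$$\int_0^{z_2}e^{2\nu x}u\,\mathcal L_\nu u_*\,dz=\Big[e^{2\nu x}p\,(uu_*'-u'u_*)\Big]_0^{z_2}\ge0 .$$
When $z_2=1$ the upper boundary term vanishes, since $e^{2\nu x}p=O((1-z)^{1-\nu})$. As $u>0$ on $(0,z_2)$, we must be in the exceptional case. This proves (i).

**Proof of (ii).** The product $F(\nu)F(-\nu)$ is entire in $\nu^2$, with simple zeros at the $\nu_n^2$. Compare it with
$$\frac1{\Gamma(\frac34+\nu)\Gamma(\frac34-\nu)}=\frac{\sin2\eta}{\pi\sqrt\nu}\big(1+O(|\nu|^{-1})\big)\qquad(\operatorname{Re}\nu\ge0).$$
By (12) and Rouché's theorem, $F$ has exactly $N$ zeros below $N+\frac14$ for every large integer $N$. So there are infinitely many modes, and (12) gives $\nu_n=n+\frac34+O(n^{-1/2})$.

For real $\nu$, keeping the first iterate of (11) gives, at $\tau=\pi/2$,
$$y_\pm=(1+\lambda_\pm)\sin\eta+\gamma_\pm\cos\eta+O(\nu^{-1}),$$
$$\nu^{-1}\partial_\tau y_\pm=(1+\lambda_\pm)\cos\eta-\gamma_\pm\sin\eta+O(\nu^{-1}).$$
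Here $\lambda_\pm=O(\nu^{-1/2})$ and
$$\gamma_\pm=-\frac1\nu\int_0^{\pi/2}w_\pm\,j(\nu\tau)^2d\tau=-\frac{CI\,e^{\pm i\pi/4}}{\sqrt\nu}+O\Big(\frac{\ln\nu}\nu\Big).$$
The constant $I$ is a Weber–Schafheitlin integral [17, Eq. 10.22.57]:
$$I=\frac\pi2\int_0^\infty s^{-1/2}J_{1/4}(s)^2\,ds=\frac{\Gamma(1/4)^2}{4\sqrt2}.$$
By (7), the condition for a mode is $\partial_\tau(y_+y_-)=0$. It becomes
$$\pi\nu_n+\frac\pi4+\gamma_++\gamma_-=(n+1)\pi+O(n^{-1}).$$
Substituting $C=m^2/\sqrt{8GM\kappa r_0}$ proves (ii).

**Proof of (iii).** Consider the self-adjoint operator $H=-\partial_\xi^2+V$ on the $\xi$-line. For $\nu>0$, the solution $S_{-\nu}$ decays at the horizon. Hence $Z(\nu)=0$ exactly when $-\nu^2$ is an eigenvalue of $H$.

For $L=0$ the quadratic form of $H$ is $\int z|R_\xi|^2d\xi\ge0$, so $Z$ has no positive zeros. For $L>0$, Eq. (8) gives $\limsup_{\xi\to-\infty}\xi^2V<-\frac14$. By Kneser's criterion [18], $H$ then has infinitely many negative eigenvalues. Denote the lowest by $-b^2$, with $b>0$.

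Put $U=\max_{z>1}(-p/z^3)$. The term $Lp/z^3$ in $V$ is bounded, so $b$ is continuous in $L$, and $b^2\le LU$. A trial function of width $L^{-1/4}$ centered at the maximum gives $b^2\ge LU-O(\sqrt L)$ for large $L$. Since $\kappa^2LU=\Omega^2m^2$,
$$\kappa b=\Omega|m|+O(1).$$

By Hurwitz's theorem, $\nu_0$ is continuous in $L\ge0$. For small $L$ we have $b<\nu_*\le\nu_0$. Since $F$ and $Z$ have no common positive zero, $b<\nu_0$ for all $L>0$.

The roots of $e^{i\vartheta}=1$ from $b$ onward are therefore exactly $b,\nu_0,\nu_1,\dots$. For $L=0$ the roots are just the $\nu_n$. By (17), consecutive roots differ by at most $2$. In particular, for $L>0$,
$$b<\nu_n\le b+2(n+1). \tag{19}$$
This proves (iii) and completes the proof of the theorem. ∎

### 4.6 Comparison with the WKB results

Ref. [5] imposes wave conditions at both ends of an infinite tortoise line. That is the region $r>r_H$, governed by the operator $H$ above. With the radiation conditions $\psi\sim e^{i\omega|\xi|/\kappa}$ that underlie the WKB formula, a mode with $\operatorname{Im}\omega>0$ is square integrable. Self-adjointness then forces $\operatorname{Re}\omega=0$. None of the growing, oscillating frequencies tabulated in [5] can therefore be a frequency of this problem. For $m=0$ we have $H\ge0$, so there is no critical charge.

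For $m\ne0$, the eigenfunctions of $H$ do give solutions that grow exponentially in $t$. But $t$ is a spatial coordinate in that region, and evolution is in $r$. For solutions with compact support on the slices of constant $r$, the wave equation gives
$$\frac{d}{dr}\int\Big(f^2|\Phi_r|^2+|\Phi_t|^2+\frac{|f|}{r^2}|\Phi_\phi|^2\Big)dt\,d\phi=\int\Big(-\frac{2f^2}{r}|\Phi_r|^2+\Big(\frac{|f|}{r^2}\Big)'|\Phi_\phi|^2\Big)dt\,d\phi .$$
The right side is nonpositive for large $r$, so this energy stays bounded at late times. By (19), the largest apparent growth rate, $\kappa b$, is in fact a lower bound for the damping rates of the static region.

## 5. Conclusions

We have shown that the scalar quasinormal spectrum of the scale dependent EpM solution is a single sequence of simple, purely damped modes. This holds for every charge and angular momentum, with no smallness assumption on the running parameter. By (1) and part (i) of the theorem, every mode satisfies
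$$-\operatorname{Im}\omega\ \ge\ \nu_*\kappa\ \ge\ \nu_*\,\frac{3GM^2}{8Q^2},$$
and only the classical fundamental mode with $m=0$ attains the bound. The running therefore increases the damping of the fundamental mode, which [5] had found it to destabilize.

These results concern the modes of a test field, with the Friedrichs condition at the singularity when $m=0$. Other boundary conditions for $m=0$, and coupled perturbations of the metric, the gauge field and the scale field, are not treated here.
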